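\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fd}{\dim_{\mathrm{F}}}
\newcommand{\frd}{\dim_{\mathrm{Fr}}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Fourier restriction for random fractals]{Sharp Fourier restriction for the Brownian sheet, L\'evy processes and SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
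Stochastic processes supply the classical examples of fractals with Fourier decay, but decay alone does not identify the restriction estimates they satisfy. Fraser and de Orellana asked for the true range of these estimates for the Brownian sheet, fractional Brownian sheets, L\'evy processes and the Gaussian free field. We find the sharp threshold in each setting. For the graph of the $(k,l)$-Brownian sheet, the $L^p\to L^q$ extension estimate with $q<\infty$ holds if and only if $q>\max\{2+l/k,(1+l/2)p'\}$, and we give the corresponding formula for all Hurst parameters. For an arbitrary L\'evy process we express the threshold through the volume growth of the characteristic exponent. For the natural measure on SLE$_\kappa$, $0<\kappa<8$, the $L^2\to L^q$ estimate holds away from the boundary if and only if $q>32/(8+\kappa)$; this includes the level lines of the free field. The last result comes from a general criterion which deduces optimal restriction from upper bounds on hitting probabilities and any power of Fourier decay.
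\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fourier restriction and random fractals}

Stein discovered that the Fourier transform of an $L^r$ function has a well-defined trace on the sphere when $r$ is close to $1$; see \cite{Tom75}. Mockenhaupt \cite{Moc00} and Mitsis \cite{Mit02} showed that many fractals share this property. In its dual form, the restriction problem for a compactly supported finite measure $\mu$ on $\R^d$ is to find all $p,q\in[1,\infty]$ such that
\begin{equation}\label{eq:ext}
\|\widehat{f\mu}\|_{L^q(\R^d)}\lesssim\|f\|_{L^p(\mu)}\qquad(f\in L^p(\mu)).
\end{equation}
Here $\widehat{f\mu}(\xi)=\int f(x)e(-x\cdot\xi)\,d\mu(x)$ and $e(t)=e^{2\pi it}$. We denote the best constant in \eqref{eq:ext} by $\Ext_{p,q}(\mu)$, the exponent conjugate to $p$ by $p'$, and the Lebesgue measure of a set $A$ by $|A|$. The symbols $\lesssim$ and $\approx$ indicate inequality and equality up to constant factors.

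Since the work of Kahane \cite{Kah85}, the natural fractals on which to test such questions have been those produced by stochastic processes. We consider three families.

Let $k\geq2$, $l\geq1$ and $H=(H_1,\dots,H_k)\in(0,1)^k$. The \emph{fractional Brownian sheet} $W:[0,\infty)^k\to\R^l$ is the continuous centred Gaussian field whose coordinates are independent, each with covariance
\[
\prod_{i=1}^k\tfrac12\big(s_i^{2H_i}+t_i^{2H_i}-|s_i-t_i|^{2H_i}\big).
\]
When all $H_i=1/2$ this is the \emph{$(k,l)$-Brownian sheet}. Its \emph{surface measure} is the image of Lebesgue measure on $[0,1]^k$ under $t\mapsto(t,W(t))$.

A \emph{L\'evy process} $Z$ in $\R^d$ is described by its characteristic exponent $\Phi$, which we normalise by $\E\,e(-\xi\cdot Z_t)=e^{-t\Phi(\xi)}$. Its \emph{occupation measure} is the image of Lebesgue measure on $[0,1]$ under $Z$. This covers graphs as well as ranges, since $(t,Z_t)$ is again a L\'evy process.

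For $0<\kappa<8$, the \emph{Schramm--Loewner evolution} SLE$_\kappa$ is a random curve of dimension $1+\kappa/8$, running from $0$ to $\infty$ in the closure of the upper half-plane $\HH$. Its \emph{natural measure} is its Minkowski content \cite{LR15}. The planar Gaussian free field has no graph, but it has level lines, and for the standard boundary data its level line is SLE$_4$ \cite{SS13}.

Our starting point is the following problem of Fraser and de Orellana \cite[Question~1.2]{FdO26}.

\begin{ques}\label{ques}
What is the almost sure range of \eqref{eq:ext} for the natural measures associated with the Brownian sheet, fractional Brownian sheets, L\'evy processes and the Gaussian free field?
\end{ques}

We determine this range exactly for all the sheets, and up to its boundary for all L\'evy processes and for SLE.

\subsection{Dimension theory and Stein--Tomas}

The Frostman dimension $\frd\mu$ is the supremum of those $\alpha$ for which $\mu(B(x,r))\lesssim r^\alpha$, and the Fourier dimension $\fd\mu$ is the supremum of those $\beta$ for which $|\widehat\mu(\xi)|^2\lesssim|\xi|^{-\beta}$. The fractal Stein--Tomas theorem \cite{Moc00,Mit02,BS11} gives \eqref{eq:ext} for $p=2$ and
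\[
q>2+4\,\frac{d-\frd\mu}{\fd\mu}.
\]
On a set of dimension $\alpha<d$ this is at best $q>4d/\alpha-2$, whereas dimension considerations only force $q\geq2d/\alpha$. In general the theorem cannot be improved \cite{HL13}. Carnovale, Fraser and de Orellana refined it using the Fourier spectrum \cite{CFdO24} and $L^q$-dimensions \cite{CFdO26}, but Li \cite{Li26} showed that even these data do not determine the range.

Measures reaching the threshold $2d/\alpha$ have been built for the purpose. Convolution powers can be used when $d/\alpha$ is an integer \cite{Che14,CS17}; see also \cite{SS18}. For general $\alpha$, {\L}aba and Wang \cite{LW18} constructed Cantor sets whose digits are the $\Lambda(p)$ sets of Bourgain \cite{Bou89}. In Question~\ref{ques} the measure is prescribed, and less was known. For the additive Brownian sheet, a simplified model of the $(k,1)$-sheet, Fraser and de Orellana \cite{FdO26} proved the $L^2$ estimate for $q>(8k+2)/(3k)$ when $k\geq2$. They also showed that it fails for $q<2+1/k$, for both the additive and the usual sheet.

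\subsection{Estimates beyond Stein--Tomas}

We use Fourier decay only to localise the problem, as in Tao's $\epsilon$-removal lemma \cite{Tao99}, so its rate is irrelevant. What remains is to bound $\int|\widehat g|^2\,d\mu$ simultaneously for all $g$ whose support has a given volume. We do this in two ways.

For L\'evy processes and SLE we show that the sets where $\widehat g$ is large are essentially contained in members of a small deterministic family. It then suffices to have a strong upper tail bound for the mass of one fixed set. The family comes from Maurey's empirical method, which was used in a similar way for random Fourier matrices in \cite{RV08,Bou14,HR17}; see \cite{ILY26} for related work on extension in $\Z_N^d$. Those papers sample points independently. We obtain the tail bounds from the Markov property.

The Brownian sheet has too little randomness for this union bound. Locally it looks like a sum of $k$ functions of one variable, so $M^k$ cells of its graph are governed by only $kM$ independent variables. We use an induction on scales instead. At each scale, a function is either concentrated over a few coordinate slabs, where induction on the dimension applies, or spread over so many slabs that most of its mass lies over well-behaved cells. This is in the spirit of the broad--narrow argument of Bourgain and Guth \cite{BG11} and of the iterated uncertainty principles in \cite{Ind07,GLR10}.

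\section{Main Results}

We begin with the sheets, for which every endpoint is decided.

\begin{thm}\label{thm:sheet}
Let $\mu$ be the surface measure of the fractional Brownian sheet, and put $Q=\sum_{i=1}^k1/H_i$. Almost surely, for all $p,q\in[1,\infty]$, the estimate \eqref{eq:ext} holds if and only if $q=\infty$ or
\[
q>\max\Big\{2+\frac{2l}{Q},\ \big(1+l\max_iH_i\big)p'\Big\}.
\]
For the part of $\mu$ above any compact subset of $(0,1]^k$, it holds in the larger range $q>(1+l/Q)\max\{2,p'\}$.
\end{thm}

The estimates are proved in Section~\ref{sec:sheet}. The necessary conditions in this and the following theorems are all proved in Section~\ref{sec:knapp}.

\begin{cor}\label{cor:sheet}
For the $(k,l)$-Brownian sheet and $q<\infty$, almost surely \eqref{eq:ext} holds if and only if $q>\max\{2+l/k,(1+l/2)p'\}$. In particular, when $l=1$ the $L^2$ estimate holds exactly for $q>3$, whatever the value of $k$.
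\end{cor}

The threshold $2+1/k$ suggested by \cite{FdO26} is therefore correct away from the coordinate hyperplanes. Over the whole cube there is a further obstruction, caused by the faces on which $W$ vanishes; see Figure~\ref{fig}. Since $(8k+2)/(3k)<3$ for $k\geq3$, the Brownian sheet and its additive model have different $L^2$ ranges for these $k$.

\begin{figure}[ht]
\begin{tikzpicture}[x=7cm,y=7cm]
\fill[gray!25] (0,0)--(0,0.4)--(0.4,0.4)--(1,0)--cycle;
\draw[thick] (0,0.4)--(0.4,0.4)--(1,0);
\draw[thick,dashed] (0.4,0.4)--(0.5,0.4)--(1,0);
\draw[->] (0,0)--(1.08,0) node[right]{$1/p$};
\draw[->] (0,0)--(0,0.48) node[above]{$1/q$};
\draw[dotted] (0.4,0.4)--(0.4,0) node[below]{$\frac25$};
\draw[dotted] (0.5,0.4)--(0.5,0) node[below]{$\frac12$};
\node[left] at (0,0.4) {$\frac25$};
\node[below] at (1,0) {$1$};
\end{tikzpicture}
\caption{The range of \eqref{eq:ext} for the $(2,1)$-Brownian sheet is shaded, with its upper boundary excluded. Away from the axes of the parameter square it extends to the dashed line.}\label{fig}
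\end{figure}

Our second result applies to every L\'evy process. No symmetry, scaling or regularity is assumed.

\begin{thm}\label{thm:levy}
Let $\mu$ be the occupation measure of a L\'evy process in $\R^d$ with characteristic exponent $\Phi$, and put
\[
\Gamma=\max\Big\{1,\ \limsup_{R\to\infty}\frac{\log|\{\xi:|\Phi(\xi)|\leq R\}|}{\log R}\Big\}\in[1,\infty].
\]
Almost surely, \eqref{eq:ext} holds whenever $q>\Gamma\max\{2,p'\}$ and fails whenever $q<\Gamma\max\{2,p'\}$.
\end{thm}

The proof is in Section~\ref{sec:levy}. For the path of Brownian motion in $\R^d$, $d\geq3$, the $L^2$ threshold is $q=d$, while Stein--Tomas gives $2d-2$. For the range of an isotropic $\beta$-stable process with $\beta\leq d$ it is $2d/\beta$. For the graph of an isotropic $\beta$-stable process in $\R^l$ it is $2+2l/\beta$.

Next we give a criterion which involves only upper bounds for hitting probabilities. Let $0<\alpha\leq d$, and let $E$ be a random compact subset of a fixed bounded set in $\R^d$. We call $E$ \emph{$\alpha$-spread} if for every $\epsilon>0$ there are events $\mathcal G_r$, indexed by dyadic $r\in(0,1)$, with two properties. First, almost surely $\mathcal G_r$ occurs for all small $r$. Second, for all small $r$, all $\delta\in[r,1]$, all $n\geq1$, and all dyadic cubes $D_1,\dots,D_n$ of side $r$ at mutual distances at least $\delta$,
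\begin{equation}\label{eq:spread}
\P\big(\mathcal G_r\text{ occurs and $E$ meets every }D_i\big)\leq\big(r^{-\epsilon}(r/\delta)^{d-\alpha}\big)^n.
\end{equation}
Roughly, approaching each cube from distance $\delta$ has the cost expected of an $\alpha$-dimensional set, and these costs multiply.

\begin{thm}\label{thm:spread}
Let $E$ be $\alpha$-spread. Almost surely, the following holds for every non-zero finite measure $\mu$ on $E$ with $\frd\mu\geq\alpha$ and $\fd\mu>0$. The estimate \eqref{eq:ext} holds whenever $q>\frac d\alpha\max\{2,p'\}$ and fails whenever $q<\frac d\alpha\max\{2,p'\}$.
\end{thm}

We prove this in Section~\ref{sec:sle}, where we also apply it to SLE.

\begin{thm}\label{thm:sle}
Let $0<\kappa<8$ and let $\mu$ be the natural measure on SLE$_\kappa$. Almost surely, for every compact $V\subset\HH$ with $\mu(V)>0$, the estimate \eqref{eq:ext} for $\mu|_V$ holds whenever
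\[
q>\frac{16}{8+\kappa}\max\{2,p'\}
\]
and fails whenever the reverse strict inequality holds. For $p\geq2$ it also fails in the case of equality.
\end{thm}

Thus the level line of the Gaussian free field satisfies the $L^2$ estimate exactly for $q>8/3$. Even with the best conceivable Fourier decay, Stein--Tomas would only reach $10/3$. We leave open the case of equality in Theorem~\ref{thm:levy}, and in Theorem~\ref{thm:sle} for $p<2$.

\section{Deterministic reductions}

For a probability measure $\mu$, H\"older's inequality and interpolation with $\Ext_{1,\infty}\leq1$ give
\begin{equation}\label{eq:interp}
\Ext_{p,q}\leq\Ext_{2,q}\quad(p\geq2),\qquad \Ext_{p,q}\leq\Ext_{2,2q/p'}^{2/p'}\quad(1<p<2,\ q\geq p').
\end{equation}
So the $L^2$ estimate for all $q>2\Gamma$ implies \eqref{eq:ext} for all $q>\Gamma\max\{2,p'\}$. The estimate \eqref{eq:ext} also persists when $p$ or $q$ is increased, or when $\mu$ is replaced by a measure $\mu'\lesssim\mu$. In particular, it suffices to prove almost sure estimates for countably many exponents.

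\subsection{Localisation}

A \emph{gauge} is a continuous, even, subadditive function $\omega:\R^d\to[0,\infty)$ such that $|\{\omega\leq R\}|$ grows at most polynomially in $R$. Except in Section~\ref{sec:levy} we take $\omega(\xi)=|\xi|$. Note that $\omega$ varies by at most $\omega_0=\max_{[-1,1]^d}\omega$ on any unit cube. Throughout this section $\mu$ is a probability measure on $[-L,L)^d$, where $L$ is a positive integer.

Since $\widehat\mu$ is $O(L)$-Lipschitz, $|\widehat\mu|\geq|\widehat\mu(\xi)|/2$ on a ball of radius $\approx|\widehat\mu(\xi)|/L$ about $\xi$. Hence, for $m\geq1$ and $a>0$,
\begin{equation}\label{eq:lip}
\sup_\xi|\widehat\mu(\xi)|^{m+d}(1+\omega(\xi))^a\lesssim L^d\int|\widehat\mu|^m(1+\omega)^a\,d\xi .
\end{equation}
Taking $a=1$ and $m$ large gives the following.

\begin{lem}\label{lem:decay}
Suppose that $\mu$ and $L$ are random, and that for some $c_0>0$ and all $m$ we have $\E|\widehat\mu(\xi)|^m\lesssim_m(1+\omega(\xi))^{-c_0m}$. Then there is a deterministic $c>0$ such that $\sup(1+\omega)^c|\widehat\mu|$ is almost surely finite. It has finite mean if $L$ does.
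\end{lem}

Given $c>0$, fix an integer $C_0$ with $s(s^{1/c}+\omega_0)\leq s^{C_0}$ for all $s\geq2$. From now on $s\geq2$ is a power of $2$. We call $g\in L^2(\R^d)$ \emph{$s$-sparse} if it vanishes outside a subset of $\{\omega\leq s^{C_0}\}$ of measure at most $s$. The next lemma is a variant of $\epsilon$-removal \cite{Tao99}.

\begin{lem}\label{lem:local}
Let $A\geq1$ and $q>q_0\geq2$. Suppose that $|\widehat\mu|\leq A(1+\omega)^{-c}$ and that
\[
\int|\widehat g|^2\,d\mu\leq As^{1-2/q_0}\|g\|_2^2
\]
for all $s$ and all $s$-sparse $g$. Then $\Ext_{2,q}(\mu)\lesssim L^dA^{1/2}$.
\end{lem}

\begin{proof}
Let $g$ be supported in a union $S$ of $s$ unit lattice cubes. Link two of the cubes if they contain points $\xi,\xi'$ with $\omega(\xi-\xi')\leq s^{1/c}$, and write $g=\sum g_i$ according to the connected components. By subadditivity, each $g_i$ has an $s$-sparse translate, and translation does not change $|\widehat{g_i}|$. Moreover,
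\[
\sum_{i\neq j}\Big|\int\widehat{g_i}\,\overline{\widehat{g_j}}\,d\mu\Big|
\leq\sum_{i\neq j}\iint|g_i(\xi)g_j(\xi')\widehat\mu(\xi-\xi')|\,d\xi\,d\xi'\leq\frac As\|g\|_1^2\leq A\|g\|_2^2.
\]
So $\int|\widehat g|^2d\mu\leq2As^{1-2/q_0}\|g\|_2^2$. By duality, $\int_S|F|^2\leq2As^{1-2/q_0}$ whenever $F=\widehat{f\mu}$ with $\|f\|_{L^2(\mu)}=1$.

For $v\in\Z^d$ let $a_v$ be the $L^2$ norm of $F$ on $v+[0,1)^d$. We have shown that the $s$th largest $a_v$ is $\lesssim A^{1/2}s^{-1/q_0}$, so $\|a\|_{\ell^q}\lesssim A^{1/2}$. Finally, $F=F*L^d\psi(L\,\cdot)$ for a fixed Schwartz function $\psi$, whence $|F(\xi)|\lesssim L^d\sum_v(1+|\xi-v|)^{-d-1}a_v$. Young's inequality completes the proof.
\end{proof}

\subsection{A small family of test sets}

\begin{prop}\label{prop:test}
Fix $\omega$, $c$ and $V=[-L,L)^d$. For all large $s$ and all dyadic $\lambda\in[1,\sqrt s]$ there is a family $\B_{s,\lambda}$ of Borel subsets of $V$ with
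\begin{equation}\label{eq:family}
\log\#\B_{s,\lambda}\lesssim s\lambda^{-2}(\log s)^2,\qquad |B|\leq65\lambda^{-2}\quad(B\in\B_{s,\lambda}),
\end{equation}
which has the following property. Let $q_0\geq2$, and let $\mu$ be any probability measure on $V$ such that $|\widehat\mu|\lesssim(1+\omega)^{-c}$ and
\[
\mu(B)\lesssim s^{1-2/q_0}\lambda^{-2}\qquad\text{for all large $s$, all $\lambda$ and all }B\in\B_{s,\lambda}.
\]
Then $\Ext_{2,q}(\mu)<\infty$ for all $q>q_0$. If $\omega(\xi)=|\xi|$, the sets in $\B_{s,\lambda}$ may be taken to be unions of dyadic cubes of side $s^{-C_0-1}$.
\end{prop}

\begin{proof}
Put $n=\lceil2048s\lambda^{-2}\log s\rceil$. Consider all functions
\begin{equation}\label{eq:poly}
P(x)=\frac1n\sum_{j=1}^nc_j\,e(-\xi_j\cdot x)
\end{equation}
with $\xi_j\in s^{-1}\Z^d$, $\omega(\xi_j)\leq s^{C_0}+\omega_0$, $c_j\in s^{-1}\Z[i]$ and $|c_j|\leq2\sqrt s$, which satisfy
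\begin{equation}\label{eq:small}
|\{x\in V:|P(x)|>\lambda/4\}|\leq65\lambda^{-2}.
\end{equation}
There are at most $s^{O(n)}$ of them. Let $\B_{s,\lambda}$ consist of the sets $\{x\in V:|P(x)|>\lambda/2\}$. If $\omega(\xi)=|\xi|$, enlarge each set to the union of the dyadic cubes of side $s^{-C_0-1}$ that it meets. Since $P$ varies by $O(s^{-1/2})$ on such a cube, \eqref{eq:family} holds in both cases.

Let $g$ be $s$-sparse with $\|g\|_2=1$, so that $\|g\|_1\leq\sqrt s$. Choose $\xi_1,\dots,\xi_n$ independently with density $|g|/\|g\|_1$, put $c_j=\|g\|_1g(\xi_j)/|g(\xi_j)|$, and define $P$ by \eqref{eq:poly}. For each $x$, $P(x)$ has mean $\widehat g(x)$, and Hoeffding's inequality gives
\[
\P\big(|P(x)-\widehat g(x)|>\lambda/16\big)\leq4\exp\big(-n\lambda^2/(1024s)\big)\leq4s^{-2}.
\]
Rounding the $\xi_j$ and $c_j$ to the grids above changes $P$ by $O(s^{-1/2})$ on $V$. So, for large $s$, some rounded $P$ satisfies $|P-\widehat g|\leq\lambda/8$ on $V$ outside a set whose Lebesgue measure and $\mu$ measure are both at most $1/s$. By Plancherel's theorem $|\{|\widehat g|>\lambda/8\}|\leq64\lambda^{-2}$, so this $P$ satisfies \eqref{eq:small}. Therefore
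\[
\mu\{|\widehat g|>\lambda\}\leq\max_{B\in\B_{s,\lambda}}\mu(B)+1/s.
\]
Since $|\widehat g|\leq\sqrt s$, we obtain
\[
\int|\widehat g|^2\,d\mu\leq1+\sum_\lambda4\lambda^2\mu\{|\widehat g|>\lambda\}\lesssim s^{1-2/q_0}\log s.
\]
This bound is trivial for bounded $s$, so Lemma~\ref{lem:local} applies with any exponent larger than $q_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sheet}}\label{sec:sheet}

Put $d=k+l$ and $q_*=2+2l/Q$. Let $\nu$ be the lift of Lebesgue measure on $[1,2)^k$ to the graph of $W$. Most of this section is devoted to proving that
\begin{equation}\label{eq:interior}
\E\,\Ext_{2,q}(\nu)<\infty\qquad(q>q_*).
\end{equation}
We use the standard bound (see, for example, \cite{AX05})
\begin{equation}\label{eq:incr}
\E|W(t)-W(t')|^2\lesssim\sum_i|t_i-t_i'|^{2H_i}\qquad(t,t'\in[0,2]^k).
\end{equation}
By the theorems of Kolmogorov and Fernique, it implies that for $0<\eta<1$ the random variable
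\[
X_\eta=\sup_{t\neq t'\in[0,2]^k}\frac{|W(t)-W(t')|}{\sum_i|t_i-t_i'|^{(1-\eta)H_i}}
\]
has finite moments of all orders.

\subsection{Decomposition of the sheet and Fourier decay}

\begin{lem}\label{lem:noise}
There is $c_1=c_1(H)>0$ with the following property. For each $i\leq k$, let $\mathcal I_i$ be a family of dyadic subintervals of $[1,2)$ of common length $h_i$, no two of them adjacent. Let $0<\sigma\leq c_1\min_ih_i^{H_i}$. Then $W$ can be realised so that
\[
W(t)=W'(t)+\sigma\sum_{i=1}^k\zeta_{i,I_i}\qquad(t\in I_1\times\dots\times I_k,\ I_i\in\mathcal I_i),
\]
where the $\zeta_{i,I}$ are independent standard Gaussian vectors in $\R^l$ and the field $W'$ is independent of them.
\end{lem}

\begin{proof}
We may take $l=1$. The Cameron--Martin space $\mathcal H$ of $W$ is the tensor product of the spaces $\mathcal H_i$ of fractional Brownian motion with index $H_i$. The spectral representation of the latter shows that
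\[
\|u\|_{\mathcal H_i}^2\lesssim\int|\widehat u(\tau)|^2|\tau|^{2H_i+1}\,d\tau\qquad(u\in C_c^\infty(0,\infty)).
\]
Let $\psi\in C_c^\infty(-\frac12,\frac32)$ equal $1$ on $[0,1]$, and put $\psi_I(t)=\psi((t-\inf I)/|I|)$. The functions $\psi_I$, $I\in\mathcal I_i$, have disjoint supports. So $u=\sum_Ib_I\psi_I$ satisfies $\|u\|_2^2\lesssim h_i\sum b_I^2$ and $\|u''\|_2^2\lesssim h_i^{-3}\sum b_I^2$, and H\"older's inequality gives $\|u\|_{\mathcal H_i}^2\lesssim h_i^{-2H_i}\sum b_I^2$. If $c_1$ is small, the functions
\[
u_{i,I}(t)=\sigma\psi_I(t_i)\prod_{j\neq i}\psi(t_j-1)
\]
therefore satisfy $\|\sum b_{i,I}u_{i,I}\|_{\mathcal H}^2\leq\sum b_{i,I}^2$. By duality, $\sum\langle u_{i,I},v\rangle_{\mathcal H}^2\leq\|v\|_{\mathcal H}^2$ for all $v\in\mathcal H$. Taking $v$ to be a combination of reproducing kernels, we see that $\E W(t)W(t')-\sum u_{i,I}(t)u_{i,I}(t')$ is positive semidefinite. Let $W'$ be a centred Gaussian field with this covariance. Then $W'+\sum\zeta_{i,I}u_{i,I}$ has the law of $W$.
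\end{proof}

We now check that Lemma~\ref{lem:decay} applies to $\nu$. Let $\xi=(x,y)\in\R^k\times\R^l$ be large and put $H_-=\min_iH_i$. If $|y|\leq|\xi|^{H_-/4}$, then $|x_i|\gtrsim|\xi|$ for some $i$. Shifting $t_i$ by $1/(2|x_i|)$ reverses the sign of $e(-x\cdot t)$, and so
\[
|\widehat\nu(\xi)|\lesssim|\xi|^{-1}+|y|X_{1/2}|\xi|^{-H_-/2}\lesssim(1+X_{1/2})|\xi|^{-H_-/4}.
\]
If $|y|>|\xi|^{H_-/4}$, divide the range of $t_1$ into dyadic intervals of length $h_1\approx|y|^{-1/2}$, and treat the even and odd intervals separately. Apply Lemma~\ref{lem:noise} with $h_i=1$ for $i>1$ and $\sigma=c_1h_1^{H_1}\gtrsim|y|^{-1/2}$. Given everything except the $\zeta_{1,I}$, the contributions of the intervals to $\widehat\nu(\xi)$ are independent. They are bounded by $h_1$ and their means are bounded by $h_1\exp(-2\pi^2\sigma^2|y|^2)$. Hoeffding's inequality gives $\E|\widehat\nu(\xi)|^m\lesssim_m|y|^{-m/4}$. We conclude that, for some $c>0$,
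\begin{equation}\label{eq:sheetdecay}
\E\sup_\xi(1+|\xi|)^c|\widehat\nu(\xi)|<\infty.
\end{equation}

\subsection{A discrete model}

Fix an integer $J\geq1$ and let $K=2^n$ be large in terms of $J$. Implicit constants may now depend on $J$. We say that an event is \emph{overwhelmingly likely} if its complement has probability $O(K^{-A})$ for every $A$.

Put $K_i=2^{\lceil n/H_i\rceil}$ for $i\leq k$ and $K_i=K$ for $k<i\leq d$, and let $\K$ be the diagonal matrix with these entries. Let $\G=\prod_i\Z/K_i\Z$, identified with $\prod_i\{0,\dots,K_i-1\}$, and let $N=\#\G\approx K^{Q+l}$. The $j$th \emph{digit} of $x\in\R^d$ is the class $b_j(x)\in\G$ of $\lfloor\K^jx\rfloor$. The characters of $\G$ are $\chi_b(z)=e(-\K^{-1}b\cdot z)$. For a word $w=(b_1,\dots,b_j)$ we write $\chi_w=\chi_{b_1}\otimes\dots\otimes\chi_{b_j}$. Norms on $\G^j$ are taken with respect to the uniform probability measure.

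A \emph{$j$-interval} in direction $i\leq k$ is a dyadic subinterval of $[1,2)$ of length $K_i^{-j}$. A \emph{$j$-slice of dimension $m$} is a product whose factors are $[1,2)$ in $m$ \emph{free} directions and $j$-intervals in the other $k-m$ directions. When $m=0$ we call it a \emph{$j$-cell}. Let $\mathcal A_j$ be the set of words $(b_1(x),\dots,b_j(x))$ with $x=(t,W(t))$, $t\in[1,2)^k$. Such a word determines the $j$-cell containing $t$, and we say that it lies \emph{above} this cell.

Let $\Lambda_j^m$ be the best constant in
\[
\Big\|\sum_wc_w\chi_w\Big\|_{L^{q_*}(\G^j)}\leq\Lambda_j^m\|c\|_{\ell^2},
\]
where $c$ ranges over vectors supported on the words of $\mathcal A_j$ above a single $j$-slice of dimension $m$. There is just one word of length zero, so $\Lambda_0^m=1$.

\begin{prop}\label{prop:discrete}
There is a constant $C$, independent of $J$, such that $\Lambda_J^k\lesssim K^C$ is overwhelmingly likely.
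\end{prop}

We first record where the words can lie. The moment bounds for $X_\eta$ with $\eta=1/(2J^2)$ show that the following is overwhelmingly likely:
\begin{equation}\label{eq:osc}
\text{$W$ oscillates by at most $K^{-j+1/J}$ on every $j$-cell, for $0\leq j\leq J$.}
\end{equation}
For a $j$-cell $T'$ with lower corner $t$, put $b(T')=b_j(t,W(t))$. The first $j$ digits of $x$ are determined by $\lfloor\K^jx\rfloor$. So \eqref{eq:osc} implies that $O(K^{l/J})$ words of $\mathcal A_j$ lie above $T'$, and that their last digits belong to $b(T')+\mathcal D$, where $\mathcal D\subset\G$ is a fixed set with $\#\mathcal D\lesssim K^{l/J}$.

\subsection{Bad cells lie in few slabs}

Let $1\leq j\leq J$, let $\Pi$ be a $j$-slice of dimension $m\geq1$, and let $S\subset\G$ be non-empty. Put $v_b=(\chi_b(z))_{z\in S}$. For a $(j-1)$-cell $T$ meeting $\Pi$, define the positive semidefinite matrix
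\[
M_T=\sum_{T'\subset T\cap\Pi}v_{b(T')}v_{b(T')}^*,
\]
where the sum is over $j$-cells. Call $T$ \emph{bad for $(\Pi,S)$} if the operator norm satisfies
\[
\|M_T\|>K^{(k+1)/J}N^{2/q_*}(\#S)^{1-2/q_*}.
\]
A \emph{slab} is a set $\{t\in[1,2)^k:t_i\in I\}$, where $i$ is a free direction of $\Pi$ and $I$ is a $(j-1)$-interval.

\begin{lem}\label{lem:bad}
It is overwhelmingly likely that, for all $j$, $\Pi$ and $S$, the cells which are bad for $(\Pi,S)$ are covered by $k2^kN$ slabs.
\end{lem}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem~1.1]{Tro12} in the following form. If $Y_i$ are independent positive semidefinite matrices of size at most $N$, with $\|Y_i\|\leq\Theta$ and $\|\sum\E Y_i\|\leq\Theta$, then
\begin{equation}\label{eq:chernoff}
\P\Big(\Big\|\sum Y_i\Big\|\geq u\Theta\Big)\leq Ne^{-u}\qquad(u\geq e^2).
\end{equation}

Fix $j$, $\Pi$ and $S$, and label the free directions $1,\dots,m$. Choose an integer $0\leq r\leq n$ such that $R=2^r$ satisfies $R^{Q+l}\approx\#S$. Then
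\[
N^{2/q_*}(\#S)^{1-2/q_*}\approx K^QR^l.
\]
In each direction $i\leq k$, divide $[1,2)$ into \emph{blocks} of length $h_i=K_i^{1-j}2^{-\lceil r/H_i\rceil}$. A block lies in one $(j-1)$-interval and is a union of $\approx(K/R)^{1/H_i}$ $j$-intervals. In each direction keep only the even blocks or only the odd blocks. This splits $M_T$ into $2^k$ parts; fix one choice of parities and call the corresponding part $M_T'$. Apply Lemma~\ref{lem:noise} to the kept blocks, with $\sigma\approx K^{1-j}/R$. Condition on $W'$ and on all $\zeta_{i,I}$ with $i>m$.

For kept blocks $I_1,\dots,I_i$ in directions $1,\dots,i$, let $M_T'(I_1,\dots,I_i)$ be the part of $M'_T$ coming from cells whose first $i$ sides lie in these blocks. Counting terms,
\begin{equation}\label{eq:leaf}
\|M_T'(I_1,\dots,I_m)\|\lesssim(K/R)^Q\,\#S\approx K^QR^l.
\end{equation}
Now fix $1\leq i\leq m$ and $I_1,\dots,I_{i-1}$, and condition also on all $\zeta_{i',I}$ with $i'\neq i$. As $I_i$ varies, the matrices $M_T'(I_1,\dots,I_i)$ are independent. For each cell $T'$ involved, with lower corner $t$, the coordinates of $K^jW(t)$ are independent Gaussians with standard deviation $K^j\sigma\approx K/R$. Hence the last $l$ coordinates of $b(T')$ take any given value with probability $\lesssim(R/K)^l$. The first $k$ coordinates are different for different $T'\subset T$. Since $\sum_{b\in\G}v_bv_b^*$ is $N$ times the identity, the conditional means satisfy
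\begin{equation}\label{eq:mean}
\Big\|\sum_{I_i}\E M_T'(I_1,\dots,I_i)\Big\|\lesssim(R/K)^lN\approx K^QR^l.
\end{equation}

Put $\Theta_i=C'K^{(m-i)/J}K^QR^l$, where $C'$ exceeds the constants in \eqref{eq:leaf} and \eqref{eq:mean}. Suppose that $\|M_T'\|>\Theta_0$. By \eqref{eq:leaf} there are $i\geq1$ and $I_1,\dots,I_{i-1}$ such that $\|M_T'(I_1,\dots,I_{i-1})\|>\Theta_{i-1}$, although $\|M_T'(I_1,\dots,I_i)\|\leq\Theta_i$ for every $I_i$. Apply \eqref{eq:chernoff} to the matrices $M_T'(I_1,\dots,I_i)$, each replaced by zero if its norm exceeds $\Theta_i$. Summing over $i$ and $I_1,\dots,I_{i-1}$, we find that
\[
\P\big(\|M_T'\|>\Theta_0\ \big|\ W',\ (\zeta_{i,I})_{i>m}\big)\leq K^{O(1)}\exp(-K^{1/J}).
\]

Given $W'$ and $(\zeta_{i,I})_{i>m}$, these events are independent for any family of cells $T$ no two of which share a slab, because they depend on disjoint sets of the remaining Gaussians. There are $K^{O(1)}$ cells in all. So the probability that the events occur for some such family of $N$ cells is at most
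\[
\big(K^{O(1)}\exp(-K^{1/J})\big)^N.
\]
This survives a union bound over the $2^N$ sets $S$ and the $K^{O(1)}$ choices of $j$, $\Pi$ and the parities. If there is no such family of size $N$, then the slabs through the members of a maximal family, of which there are at most $kN$, cover all cells with $\|M_T'\|>\Theta_0$. Finally, for large $K$, a bad cell has $\|M_T'\|>\Theta_0$ for at least one of the $2^k$ choices of parities.
\end{proof}

\subsection{Induction on scales and dimension}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
Assume \eqref{eq:osc} and the conclusion of Lemma~\ref{lem:bad}. By Cauchy--Schwarz, $\Lambda_j^0\lesssim K^l$. We claim that, for $1\leq j\leq J$ and $1\leq m\leq k$,
\begin{equation}\label{eq:rec}
\Lambda_j^m\leq K^{d/J}\Lambda_{j-1}^m+N^4\Lambda_j^{m-1}.
\end{equation}
Iterating in $j$ gives $\max_j\Lambda_j^m\leq K^d(1+JN^4\max_j\Lambda_j^{m-1})$, and $k$ applications of this bound prove the proposition.

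To prove \eqref{eq:rec}, let $c$ be a unit vector supported above a $j$-slice $\Pi$ of dimension $m$. The \emph{mass} of a slab is the sum of $|c_w|^2$ over the words above it. Call a slab \emph{heavy} if its mass exceeds $(k2^kN^2)^{-1}$. There are $O(N^2)$ heavy slabs, and each meets $\Pi$ in at most $N$ $j$-slices of dimension $m-1$. By the triangle inequality, the words above heavy slabs contribute $O(N^3)\Lambda_j^{m-1}$ to the norm. Delete these words, so that no slab is heavy.

Write the remaining words as $w=(\theta,b)$ with $\theta\in\mathcal A_{j-1}$, and put
\[
F_\theta=\sum_bc_{(\theta,b)}\chi_b,\qquad F=\sum_\theta|F_\theta|^2.
\]
The words $\theta$ lie above one $(j-1)$-slice of dimension $m$. Applying the definition of $\Lambda_{j-1}^m$ with the last variable fixed, we get
\begin{equation}\label{eq:square}
\Big\|\sum_wc_w\chi_w\Big\|_{L^{q_*}(\G^j)}\leq\Lambda_{j-1}^m\|F\|_{L^{q_*/2}(\G)}^{1/2}.
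\end{equation}

Let $S\subset\G$ be non-empty. If $\theta$ lies above $T$, then the digits $b$ occurring in $F_\theta$ belong to $\#\mathcal D$ translates of $\{b(T'):T'\subset T\cap\Pi\}$. Translating this set conjugates $M_T$ by a diagonal unitary matrix, and so
\[
\sum_{z\in S}|F_\theta(z)|^2\leq\#\mathcal D\,\|M_T\|\sum_b|c_{(\theta,b)}|^2.
\]
We use this when $T$ is not bad for $(\Pi,S)$. The words above bad cells have total mass at most $k2^kN\cdot(k2^kN^2)^{-1}=1/N$, so by Plancherel's theorem they contribute at most $1$ to $\sum_{z\in\G}F(z)$. Therefore
\[
\sum_{z\in S}F(z)\lesssim K^{(d+1)/J}N^{2/q_*}(\#S)^{1-2/q_*}
\]
for every $S$. It follows that the $i$th largest value of $F$ is $\lesssim K^{(d+1)/J}(N/i)^{2/q_*}$, and hence $\|F\|_{L^{q_*/2}(\G)}\lesssim K^{(d+1)/J}\log N$. For large $K$ this is at most $K^{2d/J}$, and \eqref{eq:square} gives \eqref{eq:rec}.
\end{proof}

\subsection{Return to the surface}

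Let $f\in L^2(\nu)$ be supported in one unit lattice cube. Integer translations change neither the digits nor $|\widehat{f\nu}|$, so we may take this cube to be $[0,1)^d$. For $x\in[0,1)^d$ and $\xi\in\K^J[0,1)^d$, write
\[
x=\sum_{j=1}^J\K^{-j}b_j+\K^{-J}v,\qquad\xi=u+\sum_{j=1}^J\K^{j-1}z_j,
\]
with $b_j,z_j\in\G$ and $u,v\in[0,1)^d$. Put $\xi^{(j)}=\K^{-j}(u+\sum_{i\leq j}\K^{i-1}z_i)\in[0,1)^d$. Modulo $1$,
\[
x\cdot\xi=\sum_{j=1}^J\K^{-1}b_j\cdot z_j+\Big(\sum_{j=1}^J\K^{-1}b_j\cdot\xi^{(j-1)}+v\cdot\xi^{(J)}\Big).
\]
Thus $e(-x\cdot\xi)=\chi_{w(x)}(z)\,e(-U(x)\cdot U'(\xi))$, where $w(x)=(b_1,\dots,b_J)$ and the maps $U,U'$ take values in $[0,1]^{d(J+1)}$. Expanding the last factor in a power series over multi-indices $\mathbf a$,
\[
|\widehat{f\nu}(\xi)|\leq\sum_{\mathbf a}\frac{(2\pi)^{|\mathbf a|}}{\mathbf a!}\Big|\sum_{w\in\mathcal A_J}c_w^{\mathbf a}\chi_w(z)\Big|,\qquad c_w^{\mathbf a}=\int_{\{w(x)=w\}}fU^{\mathbf a}\,d\nu .
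\]
A $J$-cell has volume at most $K^{-JQ}$, so $\|c^{\mathbf a}\|_{\ell^2}\leq K^{-JQ/2}\|f\|_{L^2(\nu)}$. Since $N^{1/q_*}\approx K^{Q/2}$,
\[
\|\widehat{f\nu}\|_{L^{q_*}(\K^J[0,1)^d)}\lesssim N^{J/q_*}K^{-JQ/2}\Lambda_J^k\|f\|_{L^2(\nu)}\approx\Lambda_J^k\|f\|_{L^2(\nu)}.
\]

Let $\Ext(R)$ be the norm of $f\mapsto\widehat{f\nu}$ from $L^2(\nu)$ to $L^{q_*}(B(0,R))$. Modulating $f$ translates the box above, and under \eqref{eq:osc} the graph meets $O(K^l)$ unit cubes. So, by Proposition~\ref{prop:discrete}, $\Ext(K^J/2)\lesssim K^{C+l}$ is overwhelmingly likely. We always have $\Ext(R)\lesssim R^d$. Since $J$ is arbitrary and $C$ does not depend on it, $\E\,\Ext(R)^2\lesssim_\epsilon R^\epsilon$ for all $\epsilon>0$ and $R\geq1$.

Take $c$ from \eqref{eq:sheetdecay}. For each $\epsilon>0$ the random variable
\[
A=\sup_\xi(1+|\xi|)^c|\widehat\nu(\xi)|+\sum_{s=2,4,8,\dots}s^{-\epsilon}\Ext(s^{C_0})^2
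\]
has finite mean. If $g$ is $s$-sparse, then duality and H\"older's inequality give
\[
\int|\widehat g|^2\,d\nu\leq\Ext(s^{C_0})^2\|g\|_{q_*'}^2\leq As^{1-2/q_*+\epsilon}\|g\|_2^2 .
\]
Now \eqref{eq:interior} follows from Lemma~\ref{lem:local} and Cauchy--Schwarz, because $\sup_{[1,2]^k}|W|$ has all moments.

It remains to approach the boundary. Let $(1+l/Q)\max\{2,p'\}<q<\infty$, so that $\E\,\Ext_{p,q}(\nu)<\infty$ by \eqref{eq:interp}. For positive integers $n_1,\dots,n_k$, let $\mu_{\mathbf n}$ be the part of $\mu$ above $\prod_i[2^{-n_i},2^{1-n_i})$. The sheet is self-similar in each variable separately. So $\mu_{\mathbf n}$ has the law of $\prod_i2^{-n_i}$ times the image of $\nu$ under a linear map of determinant $\prod_i2^{-n_i(1+lH_i)}$. Changing variables,
\[
\E\,\Ext_{p,q}(\mu_{\mathbf n})=\prod_{i=1}^k2^{-n_i(1/p'-(1+lH_i)/q)}\;\E\,\Ext_{p,q}(\nu).
\]
Each term is finite, which gives the last assertion of the theorem. The sum over $\mathbf n$ converges when $q>(1+l\max_iH_i)p'$. As $\max_iH_i\geq1/Q$, this proves \eqref{eq:ext} throughout the stated range. \qed

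\section{Proof of Theorem~\ref{thm:levy}}\label{sec:levy}

We may assume that $\Gamma<\infty$. Fix $\Gamma'>\Gamma$, so that $\Gamma'>1$ and $|\{|\Phi|\leq R\}|\lesssim R^{\Gamma'}$ for $R\geq1$. The function $\Phi$ is negative definite, so $|\Phi|^{1/2}$ is subadditive \cite[\S7]{BF75}. Hence $\omega=|\Phi|^{1/2}$ is a gauge.

\subsection{Decay with respect to the gauge}

Suppose that $|\Phi(\xi)|\geq1$ and put $\tau=1/|\Phi(\xi)|$. For $u\in[0,\tau)$, the sum
\[
\sum_{j\geq1,\ u+j\tau\leq1}\Big(e(-\xi\cdot Z_{u+j\tau})-e^{-\tau\Phi(\xi)}e(-\xi\cdot Z_{u+(j-1)\tau})\Big)
\]
consists of at most $1/\tau$ martingale differences bounded by $2$. By Azuma's inequality its $L^m(\P)$ norm is $\lesssim_m\tau^{-1/2}$. Its integral over $u\in[0,\tau)$ equals $(1-e^{-\tau\Phi(\xi)})\widehat\mu(\xi)+O(\tau)$. Since $|1-e^{-w}|\gtrsim1$ when $|w|=1$, we obtain $\E|\widehat\mu(\xi)|^m\lesssim_m\tau^{m/2}$. By Lemma~\ref{lem:decay}, there is a deterministic $c>0$ such that $|\widehat\mu|\lesssim(1+\omega)^{-c}$ almost surely.

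\subsection{The mass of a fixed set}

Let $\pi_t$ be the law of $Z_t$ and let $\psi\in C_c^\infty(1,2)$ be a probability density. For $0<h\leq1/2$ put $\phi_h=\int\psi(t)\pi_{ht}\,dt$. We claim that, for every Borel set $B$ and every $v>0$,
\begin{equation}\label{eq:levytail}
\P\big(\mu(B)>2(\mu*\phi_h)(B)+2h(1+v)\big)\leq e^{-v}.
\end{equation}
Fix $\tau\in[h,2h]$ and $u\in[0,\tau)$. For $j\geq1$ with $u+j\tau\leq1$, put $Y_j=1_B(Z_{u+j\tau})$ and $p_j=\pi_\tau(B-Z_{u+(j-1)\tau})$. Given the path up to time $u+(j-1)\tau$, the mean of $e^{Y_j}$ is $1+(e-1)p_j\leq e^{2p_j}$. Hence $\E\exp\sum_j(Y_j-2p_j)\leq1$. Averaging the exponent over $u$ and using Jensen's inequality,
\[
\E\exp\Big(\frac{\mu(B)-2h-2(\mu*\pi_\tau)(B)}{\tau}\Big)\leq1.
\]
By Jensen's inequality again, we may replace the denominator by $2h$ and then average the exponent over $\tau=ht$ with weight $\psi(t)$. Markov's inequality now gives \eqref{eq:levytail}.

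Next we bound $\mu*\phi_h$. Since $\operatorname{Re}\Phi\geq0$, integration by parts gives $|\widehat{\phi_h}|\lesssim_n(1+h|\Phi|)^{-n}$ for every $n$. So $\phi_h$ is a bounded continuous function, and $\mu*\phi_h(x)=\int_0^1\phi_h(x-Z_t)\,dt$. By Fourier inversion and a dyadic decomposition in $|\Phi|$, for $n>\Gamma'$,
\[
\sup_x\E\,\mu*\phi_h(x)\lesssim\int(1+h|\Phi|)^{-n}(1+|\Phi|)^{-1}\,d\xi\lesssim h^{1-\Gamma'}.
\]
Expand the $m$th power of $\mu*\phi_h(x)$, order the $m$ times and apply the Markov property successively, as in Kac's moment formula. This gives
\begin{equation}\label{eq:kac}
\E\big(\mu*\phi_h(x)\big)^m\leq m!\,\big(\sup_y\E\,\mu*\phi_h(y)\big)^m\lesssim_mh^{m(1-\Gamma')}.
\end{equation}

\subsection{The union bound}

Fix $V=[-L,L)^d$ and a large integer $m$, and let $\B_{s,\lambda}$ be given by Proposition~\ref{prop:test}. Take $h=s^{-1/\Gamma'}$. By \eqref{eq:kac}, Markov's inequality and Borel--Cantelli, almost surely $\|\mu*\phi_h\|_{L^m(V)}\leq s^{1-1/\Gamma'+1/m}$ for all large $s$. By H\"older's inequality, \eqref{eq:family} and $\lambda^2\leq s$,
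\[
(\mu*\phi_h)(B)\lesssim s^{1-1/\Gamma'+2/m}\lambda^{-2}\qquad(B\in\B_{s,\lambda}).
\]
Apply \eqref{eq:levytail} with $v=s^{1+2/m}\lambda^{-2}$. By \eqref{eq:family}, the failure probabilities are summable over all $s$, $\lambda$ and $B\in\B_{s,\lambda}$. So, almost surely, $\mu(B)\lesssim s^{1-1/\Gamma'+2/m}\lambda^{-2}$ for all large $s$ and all these sets. On the event that $\mu$ is carried by $V$, Proposition~\ref{prop:test} applies with $2/q_0=1/\Gamma'-2/m$. Letting $L,m\to\infty$ and $\Gamma'\to\Gamma$ along sequences gives the $L^2$ estimate for all $q>2\Gamma$, and \eqref{eq:interp} gives the rest of the range. \qed

\section{Proofs of Theorems~\ref{thm:spread} and~\ref{thm:sle}}\label{sec:sle}

\subsection{From hitting probabilities to restriction}

Fix a cube $[-L,L)^d$ containing $E$ and rational numbers $c,\epsilon>0$. Let $\B_{s,\lambda}$ be given by Proposition~\ref{prop:test} with $\omega(\xi)=|\xi|$. Its members are unions of dyadic cubes of side $r=s^{-C_0-1}$. Choose a dyadic $\delta\in[s^{-1/d},2s^{-1/d})$.

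Fix $B\in\B_{s,\lambda}$. For each dyadic cube $T$ of side $\delta$, let $N_T$ be the number of dyadic cubes of side $r$ in $B\cap T$ which meet $E$, and put
\[
Y_T=\min\{1,(r/\delta)^\alpha N_T\}.
\]
Split the cubes $T$ into $2^d$ classes, in each of which the mutual distances are at least $\delta$. For distinct $T_1,\dots,T_n$ in one class, summing \eqref{eq:spread} over the choices of one small cube in each $B\cap T_i$ gives
\[
\E\Big(1_{\mathcal G_r}\prod_iY_{T_i}\Big)\leq\prod_ir^{-\epsilon}\delta^{-d}|B\cap T_i|.
\]
Since $e^y\leq1+2y$ on $[0,1]$, it follows that, with $T$ ranging over one class,
\[
\E\big(1_{\mathcal G_r}e^{\sum Y_T}\big)\leq\prod_T\big(1+2r^{-\epsilon}\delta^{-d}|B\cap T|\big)\leq\exp\big(130\,r^{-\epsilon}s\lambda^{-2}\big).
\]
By Markov's inequality, \eqref{eq:family} and Borel--Cantelli, almost surely $\sum_TY_T\leq r^{-2\epsilon}s\lambda^{-2}$ for all large $s$, all $\lambda$, all $B\in\B_{s,\lambda}$ and all classes. This statement concerns only the set $E$.

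Now let $\mu$ be any probability measure on $E$ with $\frd\mu\geq\alpha$ and $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-c}$. Then $\mu(B\cap T)\lesssim r^{-\epsilon}\min\{\delta^\alpha,N_Tr^\alpha\}=r^{-\epsilon}\delta^\alpha Y_T$, and therefore
\[
\mu(B)\lesssim s^{1-\alpha/d+3\epsilon(C_0+1)}\lambda^{-2}.
\]
Since $c$ and $\epsilon$ are arbitrary and $C_0$ does not depend on $\epsilon$, Proposition~\ref{prop:test} and \eqref{eq:interp} give the estimates in Theorem~\ref{thm:spread}. \qed

\subsection{Facts about SLE}

Let $\gamma$ be SLE$_\kappa$ and put $\alpha=1+\kappa/8\in(1,2)$. The curve is continuous and transient \cite{RS05}. We use its domain Markov property and the following results, in which $V\subset\HH$ is compact and constants may depend on $V$ and $\kappa$.

\begin{enumerate}
\item[(S1)] \emph{Natural measure} \cite{LR15}. Almost surely, for all dyadic squares $D$ with closure in $\HH$,
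\[
\mu(D)=\lim_{r\to0}r^{\alpha-2}|\{z\in D:\dist(z,\gamma)\leq r\}|.
\]
Each initial segment $\gamma'$ of $\gamma$ carries a content measure $\mu_{\gamma'}\leq\mu$, and $\mu-\mu_{\gamma'}$ is carried by the rest of the curve. Under a conformal map $\varphi$, content is pushed forward with weight $|\varphi'|^\alpha$.

\item[(S2)] \emph{Multi-point estimate} \cite[Theorem~1.1]{RZ17}. For distinct $z_1,\dots,z_n\in V$, with $z_0=0$,
\[
\P\big(\dist(z_j,\gamma)\leq r\text{ for all }j\geq1\big)\lesssim_n\prod_{j=1}^n\Big(\frac r{\min_{i<j}|z_j-z_i|}\Big)^{2-\alpha}.
\]
By the case $n=1$, conformal invariance and Koebe's theorem, SLE$_\kappa$ in any simply connected domain $U$ comes within $\dist(z,\partial U)/x$ of $z\in U$ with probability $\lesssim x^{\alpha-2}$, uniformly in $U$, $z$ and $x\geq1$.

\item[(S3)] \emph{Multiple crossings.} For every $A$ there is $M$ such that, for $z\in V$ and $0<r<\rho\leq\frac12\dist(V,\R)$, the curve crosses the annulus $\{r<|w-z|<\rho\}$ at least $M$ times with probability $\lesssim(r/\rho)^A$. This is the condition of Aizenman and Burchard \cite{AB99}. It is proved in \cite[Section~3.2]{KS17} under a hypothesis which is verified for SLE$_\kappa$, $\kappa<8$, in the proof of \cite[Theorem~1.10]{KS17}.

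\item[(S4)] \emph{Absolute continuity.} Let $U\ni0$ be a Jordan domain symmetric about $\R$. Let $\varphi$ be conformal on a neighbourhood of $\overline U$ and real on $\R$, with $\varphi(0)=0$ and $\varphi'(0)>0$. Write $\gamma^U$ for $\gamma$ stopped on leaving $U$. Up to time change, the law of $\varphi(\gamma^U)$ is absolutely continuous with respect to that of $\gamma^{\varphi(U)}$. Indeed, by \cite[Section~5]{LSW03} the driving function of the image is $\sqrt\kappa$ times a Brownian motion plus a drift with continuous rate, so Girsanov's theorem applies.
\end{enumerate}

Let $D$ be a small dyadic square of side $\rho$ meeting $V$. By (S1), (S2) and Fatou's lemma, integrating in $z_n,\dots,z_1$ in turn, $\E\mu(D)^n\lesssim_n\rho^{n\alpha}$. By Borel--Cantelli, almost surely
\begin{equation}\label{eq:frostman}
\mu(V\cap B(z,\rho))\lesssim_\epsilon\rho^{\alpha-\epsilon}\qquad\text{for every }\epsilon>0.
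\end{equation}

\subsection{SLE is spread}

The constant in (S2) depends on $n$ in an unspecified way, so (S2) does not give \eqref{eq:spread}. We use the events $\mathcal G_r$ to get around this.

\begin{prop}\label{prop:slespread}
For every compact $V\subset\HH$, the set $\gamma\cap V$ is $\alpha$-spread.
\end{prop}

\begin{proof}
Fix $0<\eta<2-\alpha$ and put $c_V=\frac13\min\{1,\dist(V,\R)\}$. Let $\mathcal G_r$ be the event that $\gamma$ crosses $\{r^\eta\rho<|w-z|<\rho\}$ fewer than $M$ times whenever $z$ is the centre of a dyadic square of side $r$ meeting $V$ and $\rho\in[r,c_V]$ is dyadic. By (S3), applied to a neighbourhood of $V$, we can choose $M=M(\eta)$ so that $\P(\mathcal G_r^c)\lesssim r$. Then almost surely $\mathcal G_r$ occurs for all small $r$.

We prove \eqref{eq:spread} with $\epsilon=3\eta$. We may assume that all the squares $D_i$ meet $V$; let $z_i$ be their centres. Choose a dyadic $\rho\in(c_V\delta/2,c_V\delta]$. The closed discs of radius $\rho$ about the $z_i$ are disjoint and lie in $\HH$. If $r^\eta\rho\leq r$, the right-hand side of \eqref{eq:spread} exceeds $1$ for small $r$. So assume that $r^\eta\rho>r$.

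A \emph{visit} to $z_i$ begins when $|\gamma-z_i|$ drops to $r^\eta\rho$ and lasts until $|\gamma-z_i|$ next equals $\rho$. Visits occupy disjoint time intervals, which we list in order as $[\sigma_j,\tau_j]$. Their endpoints are stopping times, and on $\mathcal G_r$ there are at most $nM$ visits. The quantity
\[
d_i(t)=\min\{r^\eta\rho,\dist(z_i,\gamma[0,t])\}
\]
is almost surely positive, and it changes only during visits to $z_i$. Put $\Delta_j=d_i(\sigma_j)/d_i(\tau_j)$ if the $j$th visit is to $z_i$, and $\Delta_j=1$ if there is no $j$th visit.

Condition on $\gamma[0,\sigma_j]$, and let $U$ be the unbounded component of its complement in $\HH$. If $z_i\notin U$, the curve can come no closer to $z_i$, and $\Delta_j=1$. Otherwise $d_i(\sigma_j)=\dist(z_i,\partial U)$, so by (S2) the conditional probability that $\Delta_j\geq x$ is $\lesssim x^{\alpha-2}$. With $\beta=2-\alpha-\eta$, the conditional mean of $\Delta_j^\beta$ is therefore at most a constant $C_\eta$, and
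\[
\E\prod_{j\leq nM}\Delta_j^\beta\leq C_\eta^{nM}.
\]
If $\mathcal G_r$ occurs and $\gamma$ meets every $D_i$, then $\prod_{j\leq nM}\Delta_j\geq(r^\eta\rho/r)^n$. By Markov's inequality this has probability at most
\[
\big(C_\eta^M(r^{1-\eta}/\rho)^\beta\big)^n\leq\big(r^{-3\eta}(r/\delta)^{2-\alpha}\big)^n,
\]
provided $r$ is small in terms of $\eta$, $V$ and $\kappa$.
\end{proof}

\subsection{A power of Fourier decay}

It is enough to find decay for a measure comparable to $\mu$. We obtain it by perturbing the curve conformally. The idea that non-linear images create decay goes back to Kaufman \cite{Kau84}.

\begin{lem}\label{lem:poly}
Let $\nu$ be a finite measure on a compact subset of $\HH$ with $\nu(B(z,r))\lesssim r$. For $a\in\R^{24}$ let $\nu_a$ be its image under $\varphi_a(z)=\sum_{j=1}^{24}a_jz^j$. For almost every $a$ there is $c>0$ such that $|\widehat{\nu_a}(\xi)|\lesssim|\xi|^{-c}$.
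\end{lem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and write $\xi=R\zeta$, with $|\zeta|=1$ and $R\geq1$. Put $\Psi(z)=(\operatorname{Re}\bar\zeta z^j)_{j=1}^{24}$, so that $\xi\cdot\varphi_a(z)=Ra\cdot\Psi(z)$. Let $\psi$ be a Schwartz function on $\R^{24}$ which is positive almost everywhere and has Fourier support in the unit ball. With $m=65$, expanding the power gives
\begin{equation}\label{eq:average}
\int|\widehat{\nu_a}(\xi)|^{2m}\psi(a)\,da\lesssim\sup_v\nu^m\Big\{\Big|\sum_{i=1}^m\Psi(z_i)-v\Big|\leq1/R\Big\}.
\end{equation}
We show that this is $O(R^{-3})$. The lemma then follows from Fubini's theorem and \eqref{eq:lip}, with the weight $(1+|\xi|)^{1/2}$.

Put $\rho=R^{-1/20}$. If no six of the $z_i$ are $\rho$-separated, then all of them lie within $\rho$ of some five of them. Such tuples have measure $\lesssim\rho^{m-5}=R^{-3}$. Otherwise we may assume that $z_1,\dots,z_6$ are $\rho$-separated, and we fix the other variables. Suppose that $(z_1,\dots,z_6)$ and $(w_1,\dots,w_6)$ are two $\rho$-separated solutions of the inequality in \eqref{eq:average}. Since $2\operatorname{Re}\bar\zeta z^j=\bar\zeta z^j+\zeta\bar z^j$, every complex polynomial $P$ of degree at most $24$ with bounded coefficients and $P(0)=0$ satisfies
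\[
\Big|\sum_{j=1}^6\big(\bar\zeta P(z_j)+\zeta P(\bar z_j)-\bar\zeta P(w_j)-\zeta P(\bar w_j)\big)\Big|\lesssim1/R.
\]
Fix $i\leq6$ and take
\[
P(z)=z\prod_{j\leq6,\ j\neq i}(z-z_j)\prod_{j\leq6}(z-\bar z_j)(z-w_j)(z-\bar w_j).
\]
Only the term $P(z_i)$ survives. The points stay away from $\R$, and at most one $w_j$ is closer than $\rho/2$ to $z_i$, so $|P(z_i)|\gtrsim\rho^{10}\min_j|z_i-w_j|$. Thus every $z_i$ lies within $O(R^{-1/2})$ of some $w_j$. Fixing one solution $w$, we conclude that the separated solutions have $\nu^6$ measure $O(R^{-3})$.
\end{proof}

We can now prove the estimates in Theorem~\ref{thm:sle}. By exhaustion it suffices to treat one compact set $V$. Choose a compact neighbourhood $V'\subset\HH$ of $V$ and an integer $L$ with $V'\subset B(0,L/2)$, and put $U=B(0,L)$. By \eqref{eq:frostman}, Lemma~\ref{lem:poly} almost surely applies to $\mu_{\gamma^U}|_{V'}$. By Fubini's theorem there is a deterministic $a$, as close to $(1,0,\dots,0)$ as we wish, such that the image of this measure under $\varphi=\varphi_a$ almost surely has power decay. We choose $a$ so that $\varphi$ is conformal on $B(0,2L)$, $V\subset\varphi(V')\subset\HH$ and $B(0,L/2)\subset\varphi(U)$.

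Let $\gamma'=\gamma^{\varphi(U)}$. By (S4), applied to $\varphi^{-1}$, the curve $\varphi^{-1}(\gamma')$ has every almost sure property of $\gamma^U$. Hence the image $\widetilde\mu$ of $\mu_{\varphi^{-1}(\gamma')}|_{V'}$ under $\varphi$ almost surely has power decay. By (S1), $\widetilde\mu\approx\mu_{\gamma'}|_{\varphi(V')}$. In particular $\widetilde\mu$ is carried by $\gamma\cap\varphi(V')$ and obeys the bound in \eqref{eq:frostman}. By Proposition~\ref{prop:slespread} and Theorem~\ref{thm:spread}, $\widetilde\mu$ satisfies \eqref{eq:ext} for $q>\frac2\alpha\max\{2,p'\}$, and so does $\mu_{\gamma'}|_V$. By transience, almost surely $\mu_{\gamma'}|_V=\mu|_V$ for all large $L$. Since $2/\alpha=16/(8+\kappa)$, the proof is complete. \qed

\section{Knapp examples}\label{sec:knapp}

We finish by proving the necessary conditions. Throughout, $q<\infty$ and $\mu$ is normalised to be a probability measure.

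\subsection{Two general obstructions}

The first lemma combines the Knapp example with the usual random sign argument.

\begin{lem}\label{lem:knapp}
If $\mu=\mu_1+\dots+\mu_N$ with all $\mu_i\geq0$, then
\[
\Big|\Big\{\sum_i|\widehat{\mu_i}|\geq\tfrac12\Big\}\Big|^{1/q}\lesssim\Ext_{p,q}(\mu)\,N^{1/\max\{2,p'\}}.
\]
\end{lem}

\begin{proof}
Write $\mu_i=f_i\mu$ with $f_i\geq0$ and $\sum f_i=1$. By the triangle inequality,
\[
\Big\|\sum_i|\widehat{\mu_i}|\Big\|_q\leq\Ext_{p,q}(\mu)\sum_i\mu_i(\R^d)^{1/p}\leq\Ext_{p,q}(\mu)N^{1/p'}.
\]
Since $|\sum\pm f_i|\leq1$, Khintchine's inequality gives $\|(\sum|\widehat{\mu_i}|^2)^{1/2}\|_q\lesssim\Ext_{p,q}(\mu)$. By Cauchy--Schwarz, the norm above is therefore also $\lesssim\Ext_{p,q}(\mu)N^{1/2}$.
\end{proof}

The second follows an argument of Agmon and H\"ormander \cite{AH76}.

\begin{lem}\label{lem:end}
Let $q>2$ and let $R_n$ be boxes whose diameters tend to $0$. Suppose that, for each $n$, some union of $O(|R_n|^{-2/q})$ translates of $R_n$ has $\mu$ measure $\gtrsim1$. Then $\widehat\mu\notin L^q$. Hence \eqref{eq:ext} fails for every $p$, at this and every smaller $q$.
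\end{lem}

\begin{proof}
Let $\psi_n$ be a fixed smooth probability density, rescaled to be supported in $R_n$. The function $\mu*\psi_n$ has integral $\gtrsim1$ over a set of volume $O(|R_n|^{1-2/q})$, so $\|\mu*\psi_n\|_2^2\gtrsim|R_n|^{2/q-1}$. On the other hand, by Plancherel's theorem and H\"older's inequality, for every $A$,
\[
\|\mu*\psi_n\|_2^2\lesssim A^d+\|\widehat\mu\|_{L^q(|\xi|>A)}^2|R_n|^{2/q-1}.
\]
If $\widehat\mu\in L^q$, letting $n\to\infty$ and then $A\to\infty$ gives a contradiction.
\end{proof}

\subsection{Sharpness in Theorems~\ref{thm:levy}, \ref{thm:spread} and \ref{thm:sle}}

Suppose that $\mu$ is carried by $N_r$ dyadic cubes of side $r$, and let the $\mu_i$ be its restrictions to them. Then $\sum|\widehat{\mu_i}|\geq1/2$ on a ball of radius $\approx1/r$, so Lemma~\ref{lem:knapp} gives
\begin{equation}\label{eq:cubes}
r^{-d/q}\lesssim\Ext_{p,q}(\mu)\,N_r^{1/\max\{2,p'\}}.
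\end{equation}
For an $\alpha$-spread set, \eqref{eq:spread} with $n=1$ and $\delta=1$ shows that almost surely $N_r\lesssim r^{-\alpha-\epsilon}$ for every $\epsilon>0$. This proves the failure of \eqref{eq:ext} below the thresholds in Theorems~\ref{thm:spread} and \ref{thm:sle}. For $\gamma\cap V$, (S2) and Fatou's lemma give $\liminf_{r\to0}r^\alpha N_r<\infty$ almost surely, so Lemma~\ref{lem:end} also excludes $q=4/\alpha$.

In Theorem~\ref{thm:levy}, the case $\Gamma=1$ follows from \eqref{eq:cubes} with $N_r\lesssim r^{-d}$. Otherwise let $1<\Gamma'<\Gamma$. Along a sequence $R\to\infty$, choose sets $\Omega_R\subset\{|\Phi|\leq R\}$ of measure $R^{\Gamma'}$. Divide $[0,1]$ into $N=\lceil R\log R\rceil$ equal intervals, with occupation measures $\mu_i$. For $\xi\in\Omega_R$ and $t\leq1/N$,
\[
\E|e(-\xi\cdot Z_t)-1|^2\leq2t|\Phi(\xi)|\leq2/\log R.
\]
By stationarity of the increments, the non-negative variable $1-\sum|\widehat{\mu_i}(\xi)|$ has mean at most $(2/\log R)^{1/2}$. So, almost surely along a subsequence, $\sum|\widehat{\mu_i}|\geq1/2$ on half of $\Omega_R$. By Lemma~\ref{lem:knapp}, \eqref{eq:ext} forces $q\geq\Gamma'\max\{2,p'\}$, and we let $\Gamma'\to\Gamma$. \qed

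\subsection{Sharpness in Theorem~\ref{thm:sheet}}

Cover $[0,1]^k$ by a grid of $O(\rho^{-Q})$ boxes with sides $\rho^{1/H_i}$, and let $t_\rho$ be the lower corner of the box containing $t$. By \eqref{eq:incr} and Fatou's lemma, almost surely there are $M<\infty$ and a sequence $\rho\to0$ along which $\int_{[0,1]^k}|W(t)-W(t_\rho)|\,dt\leq M\rho$. Half of $\mu$ is then carried by $O(\rho^{-Q})$ translates of a box of volume $\approx\rho^{Q+l}$. Lemma~\ref{lem:end} excludes all $q\leq2+2l/Q$.

The remaining obstruction is a Knapp example along a face of the cube. Suppose that $H_1=\max_iH_i$, and put
\[
W_n(t)=2^{nH_1}W(2^{-n}t_1,t_2,\dots,t_k),\qquad m_n=\sup_{[0,1]^k}|W_n|.
\]
The $W_n$ form a stationary Gaussian sequence in $C([0,1]^k;\R^l)$. For fixed $t,t'$, the covariance of $W_0(t)$ and $W_n(t')$ is $O(2^{-nH_1}+2^{-n(1-H_1)})$, so the sequence is mixing and hence ergodic. A centred Gaussian measure on a separable Banach space charges every ball about the origin. It follows that $\liminf m_n=0$ almost surely.

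Let $\delta=2^{-n}$ and let $f$ be the indicator of the part of the graph where $t_1\leq\delta$. This part lies in a box with one side $\delta$, with $k-1$ sides $1$, and with $l$ sides $2m_n\delta^{H_1}$. So $|\widehat{f\mu}|\gtrsim\delta$ on a dual box of volume $\approx\delta^{-1-lH_1}m_n^{-l}$, while $\|f\|_{L^p(\mu)}=\delta^{1/p}$. Therefore
\[
\Ext_{p,q}(\mu)\gtrsim\delta^{1/p'-(1+lH_1)/q}\,m_n^{-l/q}.
\]
The right-hand side is unbounded whenever $q\leq(1+lH_1)p'$, which completes the proof. \qed

\end{document}
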